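\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{Framed moduli and boundary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every representation of a quiver with a ribbon structure we attach a collection of closed curves with local systems, its boundary monodromy. On framed moduli spaces, and on all moduli spaces of stable representations, the connected components of the fibers of this invariant are the symplectic leaves of a Poisson structure. The curves define a finite stratification with smooth strata, whose codimensions are self-intersection numbers. For framed moduli of an arbitrary quiver we determine all nonempty strata; for a Grassmannian they are the positroid strata. For quivers with successive cycles the strata and the fibers are irreducible. As an application, exceptional representations become simple closed curves, and an intersection number detects the vanishing of extensions between them.
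\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$, an arrow $a$ going from $ta$ to $ha$. We work over $\C$. A representation $X$ of $Q$ is given by spaces $X_i$ and linear maps $X_a:X_{ta}\to X_{ha}$. The representations with dimension vector $\alpha$ form a vector space $\Rep(Q,\alpha)$, and to classify them is to describe the orbits of $GL(\alpha)=\prod_iGL_{\alpha_i}$ in this space.

Polynomial invariants see only the traces along oriented cycles \cite{LBP}. King's moduli spaces \cite{King} see much more. The most accessible of them are the framed moduli spaces $\cM^s(Q,\alpha,\zeta)$. They parametrize representations together with maps $X_i\to\C^{\zeta_i}$ whose kernels contain no nonzero subrepresentation.

For acyclic $Q$, Reineke \cite{R2} identified $\cM^s(Q,\alpha,\zeta)$ with a Grassmannian of submodules of an injective module. Fedotov \cite{F} obtained such a description for the fibers of the projection $\pi_s$ to the categorical quotient, provided that distinct minimal oriented cycles of $Q$ are disjoint. He calls these quivers with successive cycles. For arbitrary $Q$, Engel and Reineke \cite{ER} described the fibers of $\pi_s$ through local quivers and, extending \cite{R1}, decomposed $\cM^s(Q,\alpha,\zeta)$ into cells indexed by trees.

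Fedotov's description rests on the Jordan decomposition of one operator for each cycle. The purpose of this paper is to find what takes the place of the Jordan form for an arbitrary quiver. For a wild quiver no invariant of this kind can be complete. We construct one which consists of finitely many cyclic words and Jordan forms, and we determine what it forgets: its fibers are, up to connected components, the symplectic leaves of a Poisson structure. The construction needs only a cyclic ordering of the arrows at each vertex.

Section 2 introduces the category in which the invariant takes values. Its objects, called zips, are classified by closed curves with local systems. In Section 3 we attach a zip $\partial X$, the \emph{boundary monodromy}, to every representation $X$. Theorem 3 describes the symplectic leaves of any moduli space of stable representations in terms of $\partial X$. It also shows that the underlying curves stratify the moduli space by smooth subvarieties, and it gives their codimensions and closures.

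Sections 4 and 5 concern framed moduli. Theorem 4 lists the nonempty strata for every quiver: they belong to the curves which degenerate to the contour of one of the trees of \cite{ER}. Theorem 5 treats quivers with successive cycles, in particular all the Grassmannians of submodules of \cite{R2}. For these, the strata are irreducible, and two points lie on the same leaf if and only if their boundary monodromies are isomorphic.

In Section 6 the generic curve is computed by an interval exchange. This gives the rank of the Poisson structure. It also gives a model by simple closed curves for the exceptional representations of any quiver, wild or not, and an arithmetic obstruction to dense orbits in products of Grassmannians.

Two cases of the description of leaves are known. If all arrows are invertible, it is the description by boundary holonomies on a character variety; see Fock and Rosly \cite{FR}. For a Grassmannian, the positroid strata \cite{KLS} are the torus orbits of leaves of the standard Poisson structure \cite{GY}, and Hua and Polishchuk \cite{HP} described these leaves by vector bundles on cycles of projective lines. Bielawski \cite{B} studied Poisson structures on quiver moduli, and their leaves for the Kronecker quiver with three arrows. The bracket we use is of Fock--Rosly type and comes from the fusion procedure of \cite{AKM,VdB}; we claim no novelty for it. The geometry of zips is due to Lusztig \cite{L}, He \cite{He}, and Pink, Wedhorn and Ziegler \cite{PWZ}. Pulling it back along a smooth map imitates the Ekedahl--Oort stratification of a Shimura variety.

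Two questions are left open. Connectedness of the fibers of $\partial$ is proved only in the situation of Theorem 5, and we do not determine which Jordan forms occur on a given nonempty stratum. Also, our strata are in general not affine spaces, so the problem of cell decompositions for arbitrary stabilities is not settled here.

\section{Background information}

We assume that every vertex of $Q$ meets an arrow. An arrow $a$ has two \emph{ends}, $a^-$ at $ta$ and $a^+$ at $ha$. Let $H$ be the set of ends and $H_i$ the set of ends at $i$. For $h\in H$, let $v(h)$ be its vertex and $\bar h$ the other end of its arrow. A \emph{ribbon structure} is a permutation $\sigma$ of $H$ whose cycles are the sets $H_i$. Fix one.

It helps to draw an oriented circle for each vertex, and to let the circles of $ta$ and $ha$ cross once for each arrow $a$, in the order given by $\sigma$. The two arcs entering this crossing are labelled $a^-,a^+$, and the two arcs leaving it are $\sigma a^-,\sigma a^+$.

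A \emph{closed path} is a cyclic word $u=(h_p)_{p\in\mathbb Z/l}$ such that $h_{p+1}$ is either $\sigma h_p$ (the path goes straight) or $\sigma\bar h_p$ (it turns). It is \emph{primitive} if it is not a proper power. A \emph{type} is a finite sum $c=\sum n_uu$ of primitive closed paths with positive integer coefficients. It has dimension vector $\alpha$ if each $h$ occurs in it $\alpha_{v(h)}$ times. There are finitely many types with a given dimension vector.

A \emph{crossing} of $u=(h_p)$ with $u'=(h'_p)$ is a pair of positions $p,p'$ such that, for some $k\geqslant1$ and some arrows $a,b$,
\begin{gather*}
h_p=a^+,\quad h'_{p'}=a^-,\qquad h_{p+k}=\sigma b^+,\quad h'_{p'+k}=\sigma b^-,\\
h_{p+j}=h'_{p'+j}\quad\text{for }0<j<k.
\end{gather*}
Thus the two paths meet, run together and separate on the opposite sides. Let $i(u,u')$ be the number of crossings of $u$ with $u'$. The \emph{self-intersection number} of a type is
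\[
\ell(c)=\sum_{u,u'}n_un_{u'}\,i(u,u').
\]

A \emph{zip} $Z$ consists of finite dimensional spaces $Z_h$, $h\in H$, and isomorphisms
\[
z_a:Z_{a^-}\oplus Z_{a^+}\longrightarrow Z_{\sigma a^-}\oplus Z_{\sigma a^+},\qquad a\in Q_1.
\]
A morphism $Z\to Z'$ consists of maps $f_h:Z_h\to Z'_h$, $\varphi_a:Z_{a^+}\to Z'_{a^-}$ and $\psi_a:Z_{\sigma a^+}\to Z'_{\sigma a^-}$ such that
\begin{equation}\label{mor}
\mat{f_{\sigma a^-}}{\psi_a}{0}{f_{\sigma a^+}}z_a=z'_a\mat{f_{a^-}}{\varphi_a}{0}{f_{a^+}}.
\end{equation}
Morphisms are composed by multiplying the triangular matrices.

For a closed path $u$ and $g\in GL_n$ define a zip $Z(u,g)$ as follows. Each position $p$ contributes a summand $U_p=\C^n$ to $Z_{h_p}$. The maps $z_a$ send $U_p$ onto $U_{p+1}$, by $g$ for one value of $p$ and by the identity for the others.

\begin{theorem}\label{bands}
Every zip is isomorphic to a sum $\bigoplus_uZ(u,g_u)$ over distinct primitive closed paths. The paths and the conjugacy classes of the matrices $g_u\in GL_{n_u}$ are uniquely determined.
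\end{theorem}

\begin{proof}
This is a case of the classification of modules over string algebras \cite{GP,BR}, for which we use the version without a finite dimensionality assumption on the algebra \cite{CB}. It says that finite dimensional indecomposable modules are string or band modules, with only the evident isomorphisms between them.

Take the quiver with vertex set $H\sqcup Q_1$ and with arrows $a^-\to a\to a^+$ and $\sigma a^-\to a\to\sigma a^+$ for each $a$. Declare these two compositions to be zero. This is a string algebra, and zips are the modules in which all these sequences are short exact. In such a module each vector of a string or band basis has two neighbours, so strings do not occur. A band has the exactness property precisely when it uses one arrow of each sequence at every passage through a vertex $a$. These bands give the zips $Z(u,g)$.
\end{proof}

We call $\sum n_uu$ the \emph{type} of the zip and the $g_u$ its \emph{monodromies}. Note that $Z(u^m,g)\cong Z(u,g')$, where $g'$ is the block cyclic matrix with blocks $1,\dots,1,g$. So for every closed path $u$ the type of $Z(u,g)$ does not depend on $g\in GL_n$.

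\begin{lemma}\label{hom}
Let $u,u'$ be primitive, $g\in GL_n$ and $g'\in GL_{n'}$. Then
\[
\dim\Hom(Z(u,g),Z(u',g'))=nn'\,i(u,u')+\delta_{uu'}\dim\{x:xg=g'x\}.
\]
\end{lemma}

\begin{proof}
The matrices in \eqref{mor} consist of blocks $U_p\to U'_{p'}$. The equation identifies the block $(p,p')$ on the right with the block $(p+1,p'+1)$ on the left, up to the monodromies. If $h_{p+1}=h'_{p'+1}$, the latter block is part of some $f_h$ and reappears on the right at the next arrow. The blocks thus fall into chains.

A finite chain contributes $nn'$ parameters, unless its first or last block lies in a lower left corner, in which case it contributes none. The contributing chains are exactly the crossings. By primitivity, a periodic chain exists only for $u=u'$ and is then unique. It contributes the maps intertwining $g$ and $g'$.
\end{proof}

The zips with $Z_h=\C^{\alpha_{v(h)}}$ form the variety $\cZ=\prod_aGL_{\alpha_{ta}+\alpha_{ha}}$. Their isomorphism classes are the orbits of the connected group $E$ of triples $(f,\varphi,\psi)$ with all $f_h$ invertible. We have
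\[
\dim E=\sum_a(\alpha_{ta}^2+\alpha_{ha}^2+2\alpha_{ta}\alpha_{ha})=\dim\cZ.
\]
The group $E$ consists of pairs of elements of the block upper triangular subgroup of $\cZ$ whose Levi parts correspond under the isomorphism given by $\sigma$. So it is the group of a connected algebraic zip datum in the sense of \cite{PWZ}. The upper triangular matrices, the diagonal torus and the identity element form a frame of this datum.

\begin{theorem}[{\cite[Sections 5 and 6]{PWZ}}]\label{pwz}
The variety $\cZ$ is a finite disjoint union of smooth irreducible locally closed $E$-stable pieces, and the closure of a piece is a union of pieces. Each piece has the form $E\cdot(wH_w)$. Here $w$ is a tuple of permutation matrices, and $H_w$ is a Levi subgroup of the block diagonal group which contains the diagonal torus. Conjugation by $w$, followed by the identification of Levi parts, is an automorphism of $H_w$. The $E$-orbits in the piece correspond bijectively to the conjugacy classes of $H_w$ twisted by this automorphism.
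\end{theorem}

Let $\alpha\ne0$. The function $\det z=\prod_a\det z_a$ is $E$-invariant. Put $\cZ^1=\{\det=1\}$. Let $\cZ_c$ be the set of zips of type $c$, and put $\cZ^1_c=\cZ_c\cap\cZ^1$.

\begin{proposition}\label{pieces}
The pieces of Theorem \ref{pwz} are the sets $\cZ_c$. Write $c'\preceq c$ if $\cZ_{c'}\subseteq\overline{\cZ_c}$. Then $\cZ^1_c$ is smooth, irreducible and unirational, it has codimension $\ell(c)$ in $\cZ^1$, and its closure is $\bigcup_{c'\preceq c}\cZ^1_{c'}$.
\end{proposition}

\begin{proof}
The automorphism of $H_w$ permutes its general linear factors, and each cycle of factors traces out a closed path $u_j$. So a piece consists of the zips isomorphic to $\bigoplus_jZ(u_j,g_j)$, with fixed paths $u_j$ and arbitrary $g_j$ of fixed sizes. Moreover, the zip determines the conjugacy class of each $g_j$. In particular the type is constant on a piece.

The set $\cZ_c$ is the image of a morphism $\Psi:E\times\prod_uGL_{n_u}\to\cZ$. It is therefore irreducible and contains a dense piece. The paths $u_j$ of this piece are primitive. Otherwise some monodromy would always have two eigenvalues whose ratio is a nontrivial root of unity of bounded order. They are also distinct, since otherwise we could exchange eigenvalues between two diagonal matrices $g_j$ without changing the zip. Hence the piece is all of $\cZ_c$.

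By Lemma \ref{hom}, a general zip of type $c$ has an automorphism group of dimension $\ell(c)+\sum n_u$. So a general fiber of $\Psi$ has dimension $\ell(c)+\sum n_u^2$, and $\cZ_c$ has codimension $\ell(c)$.

Multiplying all $z_a$ by a scalar preserves types and gives a finite \'etale covering $\C^*\times\cZ^1\to\cZ$. This transfers smoothness, codimensions and closures to $\cZ^1$. Finally, $\Psi^{-1}(\cZ^1)$ is given by an equation $\prod_u\det g_u=\pm1$ with a fixed sign, so it is irreducible and rational.
\end{proof}

The order $\preceq$ is expressed through the Bruhat order in \cite[Section 6]{PWZ}.

\section{Boundary monodromy and symplectic leaves}

\subsection{The functor $\partial$}
The \emph{boundary monodromy} of a representation $X$ is the zip $\partial X$ with
\[
(\partial X)_h=X_{v(h)},\qquad z_a=\mat10{X_a}1.
\]

\begin{example}
If $X_a$ is invertible, then
\begin{equation}\label{turn}
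\mat10{X_a}1=\mat1{X_a^{-1}}01\mat0{-X_a^{-1}}{X_a}0\mat1{X_a^{-1}}01.
\end{equation}
So if all arrows are invertible, the closed paths of $\partial X$ turn at every step. They are the boundary components of the ribbon graph $Q$, and the monodromies are the boundary holonomies of $X$, up to sign. This explains the name.
\end{example}

For representations $X,Y$, the spaces $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are the kernel and the cokernel of the map
\[
d:\bigoplus_i\Hom(X_i,Y_i)\to\bigoplus_a\Hom(X_{ta},Y_{ha}),\qquad(df)_a=f_{ha}X_a-Y_af_{ta}.
\]
For a family $\varphi=(\varphi_a:X_{ha}\to Y_{ta})$ put
\[
w_{a^-}(\varphi)=-\varphi_aX_a,\qquad w_{a^+}(\varphi)=Y_a\varphi_a,\qquad\mu(\varphi)_i=\sum_{h\in H_i}w_h(\varphi).
\]
Under the trace pairing, $\mu$ is the transpose of the map $d$ for the pair $(Y,X)$. Hence
\begin{equation}\label{dual}
\ker\mu=\Ext^1(Y,X)^*,\qquad\operatorname{coker}\mu=\Hom(Y,X)^*.
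\end{equation}
Choose a first element in each $H_i$, so that the cyclic order becomes a linear one. With sums taken over $h'\in H_{v(h)}$, put
\[
s_h(\varphi)=\frac12\Bigl(\sum_{h'<h}w_{h'}(\varphi)-\sum_{h'>h}w_{h'}(\varphi)\Bigr),\qquad
\Pi(\varphi)_a=s_{a^+}(\varphi)X_a-Y_as_{a^-}(\varphi).
\]

\begin{lemma}\label{exact}
There is an exact sequence
\[
0\to\Hom(X,Y)\to\Hom(\partial X,\partial Y)\to\Ext^1(Y,X)^*\xrightarrow{\ \Pi\ }\Ext^1(X,Y).
\]
\end{lemma}

\begin{proof}
For $Z=\partial X$ and $Z'=\partial Y$, the difference of the two sides of \eqref{mor} is
\begin{equation}\label{diff}
\mat{f_{\sigma a^-}-f_{a^-}+\psi_aX_a}{\psi_a-\varphi_a}{f_{\sigma a^+}X_a-Y_af_{a^-}}{f_{\sigma a^+}-f_{a^+}-Y_a\varphi_a}.
\end{equation}
The three entries other than the lower left one vanish if and only if $\psi=\varphi$ and $f_{\sigma h}=f_h+w_h(\varphi)$ for all $h$. The solutions are parametrized by $\varphi\in\ker\mu$ and by the arbitrary values $f_i$ of $f$ on the first elements of the sets $H_i$.

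For such a solution $\frac12(f_h+f_{\sigma h})=f_{v(h)}+s_h(\varphi)$. The lower left entry is therefore
\begin{equation}\label{ll}
\tfrac12(f_{a^+}+f_{\sigma a^+})X_a-\tfrac12Y_a(f_{a^-}+f_{\sigma a^-})=(df)_a+\Pi(\varphi)_a.
\end{equation}
Sending a morphism to its component $\varphi$ gives the sequence.
\end{proof}

\subsection{The Poisson bracket}
Take $Y=X$ and regard the families $\varphi$ as covectors on $\Rep(Q,\alpha)$ at $X$. Then
\begin{equation}\label{biv}
\sum_a\tr\bigl(\varphi'_a\Pi(\varphi)_a\bigr)
=\frac12\sum_i\sum_{\substack{h,h'\in H_i\\h'<h}}\tr\bigl(w_{h'}(\varphi)w_h(\varphi')-w_{h'}(\varphi')w_h(\varphi)\bigr).
\end{equation}
So $\Pi$ is a $GL(\alpha)$-invariant bivector field.

\begin{proposition}
The bivector field $\Pi$ defines a Poisson bracket on the invariant functions on any invariant open subset of $\Rep(Q,\alpha)$.
\end{proposition}

\begin{proof}
For each end $h$, let a copy of $GL_{\alpha_{v(h)}}$ act on the matrix of the corresponding arrow from the corresponding side. These actions commute, and $w_h$ is the transpose of the infinitesimal action. The image $\Phi_h$ of the Cartan trivector is, up to a universal constant,
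\[
(\varphi,\varphi',\varphi'')\mapsto\tr\bigl(w_h(\varphi)[w_h(\varphi'),w_h(\varphi'')]\bigr).
\]
Cyclicity of the trace gives $\Phi_{a^-}+\Phi_{a^+}=0$. Thus the zero bivector is quasi-Poisson for the product of all these groups.

Up to sign, \eqref{biv} is obtained from it by fusing the groups at each vertex. By \cite[Theorem 5.1]{AKM}, whose proof is an identity valid for any Lie algebra with an invariant scalar product, fusion preserves the quasi-Poisson property. This means that $[\Pi,\Pi]$ is the image of the Cartan trivector of $GL(\alpha)$. It vanishes on the differentials of invariant functions.
\end{proof}

\subsection{Leaves and strata}
Let $R\subseteq\Rep(Q,\alpha)$ be a nonempty invariant open set of representations with $\End X=\C$. Suppose that there is a quotient $R\to\cM$ which is a principal bundle for $GL(\alpha)/\C^*$. The stable locus of any stability condition has these properties when it is nonempty. Then $\cM$ is a smooth Poisson variety. Its tangent space at $X$ is $\Ext^1(X,X)$, and its Poisson tensor is the map $\Pi$ of Lemma \ref{exact}. Let $\cM_c$ be the set of $X\in\cM$ such that $\partial X$ has type $c$.

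\begin{theorem}\label{main}
\begin{itemize}
\item[(1)] The symplectic leaves of $\cM$ are the connected components of the sets $\{X:\partial X\cong Z\}$. In particular they are smooth locally closed algebraic subvarieties. If $Z$ has type $c$ and monodromies $g_u$, their codimension is
\[
\dim\End Z-1=\ell(c)+\sum_u\dim\{x:xg_u=g_ux\}-1.
\]
\item[(2)] Each $\cM_c$ is empty or smooth of pure codimension $\ell(c)$. For every $c$ we have $\overline{\cM_c}=\bigcup_{c'\preceq c}\cM_{c'}$.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that the morphism
\[
A:E\times R\to\cZ^1,\qquad(e,X)\mapsto e\cdot\partial X
\]
is smooth. Its differential at $(1,X)$ sends $(f,\varphi,\psi,\xi)$ to the matrices \eqref{diff}, with $Y=X$ and with $\xi_a$ added to the lower left entry. By the choice of $\xi$ and $\psi$ the off-diagonal entries can be made arbitrary. For $\psi=\varphi$ the diagonal entries are $f_{\sigma h}-f_h-w_h(\varphi)$. The differences $f_{\sigma h}-f_h$ run through all families with zero sum at every vertex.

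So the cokernel of the differential, as a map to the tangent space of $\cZ$, is $\operatorname{coker}\mu$. By \eqref{dual} it has dimension one. Since $\cZ^1$ is a smooth hypersurface, $A$ is smooth at $(1,X)$, and hence everywhere by equivariance.

It follows that $\partial:R\to\cZ^1$ is transversal to all $E$-orbits. Also, taking the preimage of a locally closed $E$-stable subset commutes with closure, because $A$ is open. Now (2) follows from Proposition \ref{pieces}.

The orbit of $Z$ has codimension $\dim\End Z$ in $\cZ$, as $\dim E=\dim\cZ$. So its preimage is empty or smooth of codimension $\dim\End Z-1$, and Lemma \ref{hom} evaluates this number. A vector $\xi$ is tangent to the preimage at $X$ if and only if the matrices $\left(\begin{smallmatrix}0&0\\\xi_a&0\end{smallmatrix}\right)$ have the form \eqref{diff}. By \eqref{ll}, this means that the class of $\xi$ in $\Ext^1(X,X)$ lies in the image of $\Pi$.

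Thus the tangent spaces to the fibers of $\partial$ on $\cM$ are the images of the Poisson tensor. Each connected component of a fiber is therefore open in a leaf. These components partition $\cM$ and leaves are connected, so the components are the leaves.
\end{proof}

\section{The strata of framed moduli spaces}

Let $\widetilde Q$ be obtained from $Q$ by adding a vertex $\infty$ and $\zeta_i$ arrows from $i$ to $\infty$. A framed representation is a representation $X$ of $\widetilde Q$ with $X_\infty=\C$. It is \emph{stable} if no nonzero subrepresentation vanishes at $\infty$. Equivalently, every nonzero vector has a nonzero image under some path to $\infty$.

Stable framed representations have only scalar endomorphisms. They form a principal $GL(\alpha)$-bundle over $\cM=\cM^s(Q,\alpha,\zeta)$, and the morphism $\pi_s$ from $\cM$ to the categorical quotient is projective \cite{King,ER}. Let $\alpha\ne0$ and $\cM\ne\varnothing$, and fix a ribbon structure on $\widetilde Q$. Then Theorem \ref{main} applies to $\cM$.

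A \emph{tree of dimension $\alpha$} is a set $T$ of paths of $\widetilde Q$ ending at $\infty$ with the following properties. It contains the trivial path, it contains $\tau$ whenever it contains $\tau a$ (the arrow $a$ followed by $\tau$), and exactly $\alpha_i$ of its paths start at $i$. Let $X_T$ be the representation with basis $T$ in which an arrow $a$ sends $\tau a$ to $\tau$ and kills the other basis vectors. It is stable. In the language of \cite{R2,F}, the $X_T$ are the coordinate submodules of the injective module.

Apply \eqref{turn} to each nonzero matrix entry of $X_T$. We see that $\partial X_T$ is described by walking around the vertices of $T$ in the cyclic order and turning whenever an edge of $T$ is met. A thickened tree is a disc, so this walk is a single closed path $c(T)$, the \emph{contour} of $T$. It is primitive, since it contains each end at $\infty$ once.

\begin{theorem}\label{adm}
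For an arbitrary quiver $Q$, the stratum $\cM_c$ of $\cM^s(Q,\alpha,\zeta)$ is nonempty if and only if $c(T)\preceq c$ for some tree $T$ of dimension $\alpha$.
\end{theorem}

The proof uses iterated torus localization, as in \cite{W}. By a \emph{winding} we mean a morphism of finite quivers $p:\Gamma\to\widetilde Q$ which is injective on the set of ends at each vertex and has exactly one vertex over $\infty$. It induces a ribbon structure on $\Gamma$. For a representation $Y$ of $\Gamma$, let $p_*Y$ be the representation with $(p_*Y)_i=\bigoplus_{p(j)=i}Y_j$. A path to $\infty$ has at most one lift to $\Gamma$. Hence $p_*Y$ is stable if $Y$ is, and $p_*$ gives a morphism of framed moduli spaces.

\begin{lemma}\label{scale}
The type of $\partial(p_*Y)$ does not change when one map $Y_b$ is multiplied by $t\in\C^*$.
\end{lemma}

\begin{proof}
The operation conjugates $z_b$ by $\operatorname{diag}(1,t)$. This is an additive functor on the zips of $\Gamma$, acting on morphisms by rescaling $\varphi_b$ and $\psi_b$. It sends $Z(u,g)$ to $Z(u,t^kg)$ for some integer $k$. So the type of $\partial Y$ is unchanged.

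The functor $p_*$ extends to zips. At each vertex $j$ of $\Gamma$, insert the missing ends at $p(j)$, with identity maps across them, and then take the direct sum over $j$. This functor is additive and commutes with $\partial$. It sends $Z(u,g)$ to $Z(u',g)$, where $u'$ is obtained from $p(u)$ by inserting straight steps. So the type of $\partial(p_*Y)$ depends only on that of $\partial Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adm}]
If $c(T)\preceq c$, then $X_T\in\overline{\cM_c}$ by Theorem \ref{main}, so $\cM_c$ is nonempty.

Conversely, suppose that $S=\overline{\cM_c}$ is nonempty. It is a union of strata, and it suffices to find some $X_T$ in it. Consider windings $p:\Gamma\to\widetilde Q$ together with stable framed representations $Y$ of $\Gamma$ such that all spaces and maps of $Y$ are nonzero and $p_*Y\in S$. The support of any point of $S$ is an example, and $\Gamma$ has at most $1+\sum\alpha_i$ vertices. Choose $\Gamma$ with the largest number of vertices and, subject to this, the smallest number of arrows.

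Suppose that the underlying graph of $\Gamma$ has a cycle, and let $b$ be an arrow on it. Multiply $Y_b$ by $t$. As $t\to0$, this family converges in the categorical quotient. By projectivity it has a limit $Y^0$ in the framed moduli space of $\Gamma$. Lemma \ref{scale} and the closedness of $S$ give $p_*Y^0\in S$.

The point $Y^0$ is fixed by the scaling of $b$, and the group acts freely on stable framed representations. Hence the scaling of $Y^0$ is induced by a one-parameter subgroup. In other words, $Y^0$ has a grading in which $b$ has degree one and all other arrows have degree zero. The nonzero graded components of its spaces and maps define a new winding of the kind considered. If some space has two components, the new winding has more vertices. If none does, some arrow of the cycle acts by zero, because the signed sum of the degrees around the cycle is $\pm1$. Then the new winding has as many vertices and fewer arrows. Both cases contradict the choice of $\Gamma$.

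So $\Gamma$ has no cycles. By stability each vertex $j$ has an oriented path $\tau_j$ to $\infty$. This path is unique, and it embeds $Y_j$ in $\C$. The paths $p(\tau_j)$ are distinct and form a tree $T$, and $p_*Y\cong X_T$.
\end{proof}

\begin{example}
Let $Q$ be a single vertex, $\alpha=k$ and $\zeta=m$. A point of $\cM=\Gr(k,m)$ is given by functionals $X_{a_1},\dots,X_{a_m}$ on $\C^k$. Order the arrows cyclically at both vertices of $\widetilde Q$.

In any zip, consider the vectors of $Z_{a_j^-}$ which remain in the first summand under $z_{a_j},\dots,z_{a_l}$. By \eqref{mor}, the dimension of this subspace is an invariant. It equals the number of straight passages of the type through $a_j^-,\dots,a_l^-$. For $\partial X$ the subspace is $\ker X_{a_j}\cap\dots\cap\ker X_{a_l}$. Conversely, these numbers determine the maximal straight runs around the vertex of $Q$. The runs can be joined in only one way, since each $a_j^+$ occurs once.

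So fixing the type is the same as fixing the ranks of all cyclic intervals of functionals. The strata are the open positroid varieties of \cite{KLS}.
\end{example}

\section{Quivers with successive cycles}

Let $Q$ be a quiver with successive cycles. Each of its strongly connected components is then a vertex without loops or a single oriented cycle. Call a ribbon structure on $\widetilde Q$ \emph{adapted} if $\sigma b^+=b'^-$ whenever $b'$ follows $b$ in one of these cycles. Such structures exist, and for acyclic $Q$ every ribbon structure is adapted.

\begin{theorem}\label{succ}
Let $Q$ have successive cycles, and choose an adapted ribbon structure. Then all nonempty strata of $\cM^s(Q,\alpha,\zeta)$ and all nonempty fibers of $\partial$ are irreducible and unirational. Two points $X,Y$ lie on the same symplectic leaf if and only if $\partial X\cong\partial Y$. Every fiber of $\pi_s$ is a union of leaves.
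\end{theorem}

\begin{proof}
Let $S\subseteq\cZ^1$ be an $E$-orbit or one of the sets $\cZ^1_c$. It is irreducible and unirational. We assume that it contains $\partial X$ for some stable $X$, and we prove that the set of all such $X$ is irreducible and unirational. The idea is to bring a zip to the form $\partial X$ one component at a time, solving only linear equations.

Number the components $C_1,\dots,C_N$ of $Q$ so that arrows between different components increase the number. Write
\[
z_a=\mat{*}{*}{x_a}{q_a}.
\]
Let $\cY_k\subseteq\cZ^1$ be defined by two conditions. The first row of $z_a$ is $(1,0)$ if $ta\in C_1\cup\dots\cup C_k$, and $q_a=1$ if $ha\in C_1\cup\dots\cup C_k$. Thus $\cY_0=\cZ^1$.

For $C=C_k$ and $z\in\cZ^1$, consider the following inhomogeneous linear system. The unknowns are $f_h$ with $v(h)\in C$ and $\varphi_a,\psi_a$ with $ta\in C$.
\begin{equation}\label{sys}
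\begin{aligned}
&(f_{a^-},\varphi_a)=(f_{\sigma a^-},\psi_a)\,z_a&&\text{if }ta\in C,\\
&f_{a^+}=f_{\sigma a^+}q_a&&\text{if }ha\in C,\ ta\notin C,\\
&f_{b^-}=1,\quad f_{b^+}=q_b-x_b\varphi_b&&\text{if }tb,hb\in C.
\end{aligned}
\end{equation}
Extend a solution by $f_h=1$ and $\varphi_a=\psi_a=0$ in the remaining places. If all $f_h$ are invertible, we obtain an element $e\in E$.

For $z\in\cY_{k-1}$ we have $e\cdot z\in\cY_k$. Indeed, by \eqref{mor}, the first line of \eqref{sys} makes the first row of $(e\cdot z)_a$ equal to $(1,0)$. The second line makes the lower right block equal to $1$ for arrows entering $C$, and does not change their first row. For an arrow $b$ of the cycle, adaptedness gives $f_{\sigma b^+}=1$. The second row of \eqref{mor} then reads $x'_b=x_b$ and $q'_bf_{b^+}=q_b-x_b\varphi_b$, so $q'_b=1$. The other arrows are not affected. Note also that $e=1$ is a solution if $z$ already lies in $\cY_k$.

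Let $V\subseteq\cZ^1$ be the open set where the linear parts of all $N$ systems are surjective. We claim that $\partial X\in V$ for stable $X$. For $z=\partial X$, eliminate $\psi$ and $f$ as in the proof of Theorem \ref{main}. The equations $f_{b^-}=1$ prescribe only one value of $f$ at each vertex, so they put no restriction on the differences $f_{\sigma h}-f_h$. What remains is the surjectivity of
\[
(\varphi_a)_{ta\in C}\longmapsto(\mu(\varphi)_i)_{i\in C}.
\]
A linear form vanishing on the image is a family $y_i\in\End X_i$, zero outside $C$, with $y_{ha}X_a=X_ay_{ta}$ whenever $ta\in C$. The images of the $y_i$ form a subrepresentation vanishing at $\infty$. By stability $y=0$, which proves the claim.

Put $S_k=S\cap\cY_k\cap V$. These sets are nonempty, and $S_0$ is open in $S$. Suppose that $S_{k-1}$ is irreducible and unirational. The solutions of \eqref{sys} form an affine bundle over it. Consider the open subset of this bundle where all $f_h$ are invertible and $e\cdot z\in V$. It maps to $S_k$ by $(z,e)\mapsto e\cdot z$. This map is onto, because $e=1$ is a solution for $z\in S_k\subseteq S_{k-1}$. So $S_k$ is irreducible and unirational, and by induction so is $S_N$.

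A point of $S_N$ differs from a zip $\partial X$ only in the scalars $q_a$ with $ha=\infty$. Their product is $\det z=1$. So there are unique scalars $f_h$, $h\in H_\infty$, with $f_{a^+}=f_{\sigma a^+}q_a$ and with $f_h=1$ on the first end. Applying them gives a morphism $\rho$ from $S_N$ to the space of framed representations. It satisfies $\partial\rho(z)\in S$ and $\rho(\partial X)=X$. The set of stable $X$ with $\partial X\in S$ is therefore the image of a nonempty open subset of $S_N$. This proves the first assertion, and the second follows from Theorem \ref{main}.

Finally, an isomorphism $\partial X\to\partial Y$ satisfies $f_{\sigma b^+}X_b=Y_bf_{b^-}$ by \eqref{diff}. By adaptedness, the restrictions of $X$ and $Y$ to each cycle are isomorphic. So $X$ and $Y$ have the same traces along oriented cycles, and $\pi_s(X)=\pi_s(Y)$ by \cite{LBP}.
\end{proof}

\section{The open stratum and exceptional representations}

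We return to an arbitrary quiver with a ribbon structure. Given $\alpha$, consider the \emph{strands} $(h,p)$ with $h\in H$ and $1\leqslant p\leqslant\alpha_{v(h)}$. For each arrow $a$ send the list
\[
(a^-,1),\dots,(a^-,\alpha_{ta}),\ (a^+,1),\dots,(a^+,\alpha_{ha})
\]
term by term to the list
\[
(\sigma a^+,1),\dots,(\sigma a^+,\alpha_{ha}),\ (\sigma a^-,1),\dots,(\sigma a^-,\alpha_{ta}).
\]
This is a permutation of the strands. Let $r(\alpha)$ be the number of its cycles and $\gamma(\alpha)$ the sum of the closed paths which they trace. In the picture of Section 2, one takes $\alpha_i$ parallel copies of the $i$-th circle and smooths all crossings according to the orientation.

\begin{theorem}\label{open}
The sum $\gamma(\alpha)$ is the only type of dimension vector $\alpha$ with $\ell=0$. For $\cM$ as in Subsection 3.3, the stratum $\cM_{\gamma(\alpha)}$ is open and dense, and a general symplectic leaf has codimension $r(\alpha)-1$. If $r(\alpha)=1$, this stratum is a single leaf and its complement is the support of an anticanonical divisor.
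\end{theorem}

\begin{proof}
Two strands keep their order for as long as they run together. Suppose that a cycle traces $u^m$, where $u$ has length $l$. Then the $l$-th power of the permutation permutes $m$ parallel strands cyclically and preserves their order. So $m=1$, and $\gamma(\alpha)$ is a type.

A strand entering by $a^+$ comes after a strand entering by $a^-$, while a strand leaving by $\sigma b^+$ comes before a strand leaving by $\sigma b^-$. Hence there are no crossings. By Proposition \ref{pieces} the set $\cZ^1_{\gamma(\alpha)}$ is open. Since $\cZ^1$ is irreducible, no other type has $\ell=0$.

The image of the smooth morphism $A$ is open. So a general $\partial X$ has type $\gamma(\alpha)$ and monodromies with simple spectrum. Theorem \ref{main} now gives the codimension $r(\alpha)-1$. If $r(\alpha)=1$, it also shows that the Poisson tensor is nondegenerate exactly on the open stratum. The complement is the zero set of the Pfaffian.
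\end{proof}

\begin{example}
Let $Q$ be the Kronecker quiver with $m$ arrows, in the same cyclic order at both vertices, and let $\alpha=(d,e)$. The permutation is the translation by $(1,d)$ on $\mathbb Z/m\times\mathbb Z/(d+e)$. So $r(\alpha)=\gcd(md,d+e)$. For coprime $d,e$, the Poisson structure on the Kronecker moduli space has an open symplectic leaf if and only if $m$ is prime to $d+e$.
\end{example}

A representation $X$ is \emph{exceptional} if $\End X=\C$ and $\Ext^1(X,X)=0$. Its orbit is open, so it is determined by its dimension vector. Put
\[
(\alpha,\beta)=2\sum_i\alpha_i\beta_i-\sum_a(\alpha_{ta}\beta_{ha}+\alpha_{ha}\beta_{ta}).
\]
For distinct primitive closed paths, let $I(u,u')=i(u,u')+i(u',u)$ be their total intersection number.

\begin{theorem}\label{exc}
If $X$ is exceptional with dimension vector $\alpha$, then $r(\alpha)=1$ and $\partial X$ has type $\gamma(\alpha)$. Let $Y$ be exceptional with dimension vector $\beta\ne\alpha$, and put $e=\dim\Ext^1(X,Y)$ and $e'=\dim\Ext^1(Y,X)$. Then
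\[
2\max(e,e')\leqslant I(\gamma(\alpha),\gamma(\beta))-(\alpha,\beta)\leqslant2(e+e').
\]
In particular, $X\oplus Y$ has no self-extensions if and only if $I(\gamma(\alpha),\gamma(\beta))=(\alpha,\beta)$.
\end{theorem}

\begin{proof}
Lemma \ref{exact} gives $\End\partial X=\C$. By Lemma \ref{hom}, the type of $\partial X$ is a single closed path without crossings. By Theorem \ref{open} it is $\gamma(\alpha)$.

Let $n=\dim\Hom(X,Y)+\dim\Hom(Y,X)$, so that $(\alpha,\beta)=n-e-e'$. Let $k,k'$ be the ranks of $\Pi$ for the pairs $(X,Y)$ and $(Y,X)$. Lemmas \ref{hom} and \ref{exact} give
\[
I(\gamma(\alpha),\gamma(\beta))=n+e+e'-k-k'.
\]
Both $k$ and $k'$ lie between $0$ and $\min(e,e')$, and the inequalities follow.
\end{proof}

Our last application concerns the problem of dense orbits in products of Grassmannians, studied in \cite{CHZ}.

\begin{corollary}
Suppose that $PGL_n$ has a dense orbit in $\prod_j\Gr(k_j,n)$ and that $\sum_jk_j(n-k_j)=n^2-1$. Then $\sum_jk_j$ is prime to $n$.
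\end{corollary}

\begin{proof}
A general point is a representation of the subspace quiver with an open orbit, so it has no self-extensions. The equality of dimensions then gives $\End X=\C$. The passage through the $j$-th arrow, including a detour around its tail, rotates the $n$ strands of the central vertex by $k_j$. Hence $r(\alpha)=\gcd(n,\sum_jk_j)$, and Theorem \ref{exc} applies.
\end{proof}

The condition is not sufficient. Three points and two planes in $\mathbb P^3$ satisfy it, but they cut out three points and two lines in the plane through the points, and this configuration has moduli.

\end{document}
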